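\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\DeclareMathOperator{\DES}{DES}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\fmaj}{fmaj}
\DeclareMathOperator{\fmaf}{fmaf}
\DeclareMathOperator{\fmac}{fmac}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}
\def\gln{G_{\ell,n}}
\def\C{\mathcal C}
\def\cL{\mathcal L}
\def\N{\mathbb N}
\numberwithin{equation}{section}
\title[Cycle-Euler-Mahonian statistics]{Cycle-Euler-Mahonian statistics on wreath products and Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
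Faliharimalala and Zeng showed that the flag major index on $C_\ell\wr S_n$ keeps its distribution when the fixed points are removed and accounted for by an inversion number. We prove that any family of cycles can be removed, repeated cycles included. The main tool is an explicit bijection which turns conjugation into multiplication and preserves the descent set and the positions of colors, excedances and fixed points. Already for $S_n$ it refines a recent shuffle theorem of Adin, Elizalde, Gessel and Roichman. We also extend that theorem to all finite Coxeter groups, under a condition which is necessary and sufficient for parabolic subgroups.
\end{abstract}
\maketitle

\section{Introduction}
Fix $\ell\ge1$, put $\zeta=e^{2i\pi/\ell}$, and let $\Sigma_{\ell,n}$ be the alphabet of letters $\zeta^jk$ with $0\le j<\ell$ and $k\in[n]:=\{1,\dots,n\}$. The wreath product $\gln=C_\ell\wr S_n$ consists of the permutations of $\Sigma_{\ell,n}$ which commute with multiplication by $\zeta$. It carries the flag major index $\fmaj$ of Adin and Roichman~\cite{ar01}. Following work of Wachs~\cite{w89} and of Clarke, Han and Zeng~\cite{chz97} on $S_n$, Faliharimalala and Zeng~\cite{fz} introduced the statistic
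\begin{equation}\label{eq:fmaf}
\fmaf\sigma=\fmaj\Der\sigma+\ell\sum_j(i_j-j),
\end{equation}
where $i_1<i_2<\cdots$ are the fixed points of $\sigma$ and $\Der\sigma$ is what remains after they are deleted. Their main theorem says that $(\fmaf,\exc,\fix)$ and $(\fmaj,\exc,\fix)$ are equidistributed, and it gives the generating function of $(\fmaj,\fix)$.

Much more is now known about fixed points. For $\ell=1$, Foata and Han~\cite{fh08} have a transformation which controls the whole descent set. Hyatt~\cite{hyatt} computed the joint distribution of descents, major index, excedances, colors and fixed points on $\gln$, and Zeng~\cite{z26} followed descents, major index and length through the insertion of fixed points. Longer cycles were studied through the cycle type by Gessel and Reutenauer~\cite{gr93} and Poirier~\cite{p98}; see also \cite{bhs,roz}.

The result closest to ours is due to Adin, Elizalde, Gessel and Roichman~\cite{aegr}. They proved that if two ordinary permutations have no order-isomorphic cycles, then the descent set has the same distribution over the interleavings of their cycles as over their usual shuffles. Their bijections, one for each set $I$, match the permutations whose descent set is \emph{contained} in $I$, and do not preserve the descent set. When cycles are repeated, they express the distribution by a plethysm.

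This paper has three aims. The first is to extend the theorem of Faliharimalala and Zeng from fixed points to an arbitrary family of colored cycles. The second is to construct a single bijection preserving the descent set itself. It works on finer classes than those of \cite{aegr}, and on these classes repeated cycles are no obstacle. The third is to show that the underlying equidistribution holds in every finite Coxeter group.

\section{Definitions and main results}
A letter $x=\zeta^jk$ has \emph{color} $\varepsilon_x=\zeta^j$ and absolute value $|x|=k$. As in \cite{fz}, letters are compared first by color, with $1>\zeta>\cdots>\zeta^{\ell-1}$, and then by absolute value. Tuples are always compared lexicographically. For a word $\omega=\omega_1\cdots\omega_n$ on an ordered alphabet, let $\DES\omega=\{i:\omega_i>\omega_{i+1}\}$, let $\maj\omega$ be the sum of this set, and let $\inv\omega$ be the number of pairs $i<j$ with $\omega_i>\omega_j$. For $u\in S_n$ we write $\omega u=\omega_{u(1)}\cdots\omega_{u(n)}$.

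We identify $\sigma\in\gln$ with the word $\sigma(1)\cdots\sigma(n)$ and denote its underlying permutation by $|\sigma|\in S_n$. Let $\exc\sigma$ and $\fix\sigma$ count the $i\in[n]$ with $\sigma(i)>i$ and $\sigma(i)=i$, respectively. Let $\col\sigma$ be the sum of the exponents $j\in\{0,\dots,\ell-1\}$ of the colors of $\sigma$. Then
$$\fmaj\sigma=\ell\maj\sigma+\col\sigma .$$

By a \emph{cycle} of $\sigma$ we mean an orbit of $|\sigma|$. If $A$ is a union of cycles, the \emph{reduction} of $\sigma$ on $A$ is obtained by restricting $\sigma$ to $A$ and renumbering $A$ increasingly, the colors being kept. A \emph{reduced cycle} of length $d=d_c$ is an element $c\in G_{\ell,d}$ with only one cycle.

Fix any set $\C$ of reduced cycles and any linear order on it, and adjoin a largest element $\infty$. For $c\in\C$, let $m_c(\sigma)$ be the number of cycles of $\sigma$ with reduction $c$, and let $A_c$ be their union. Let $A_\infty$ be the union of the remaining cycles. We record three things:
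\begin{itemize}
\item the reduction $\Der_\C\sigma$ of $\sigma$ on $A_\infty$;
\item the word $T(\sigma)$ whose $i$-th letter is $c$ when $i\in A_c$, for $c\in\C\cup\{\infty\}$;
\item for $c\in\C$, the partition $\Pi_c(\sigma)$ of $A_c$ into cycles, with $A_c$ renumbered increasingly.
\end{itemize}
These data determine $\sigma$.

Let $\Pi$ be a partition of $[md]$ into $m$ blocks of size $d$. The \emph{rank} $\rk(i)$ is $r$ if $i$ is the $r$-th smallest element of its block. Let $\nu(i)$ be the element of the same block whose rank is $\rk(i)+1$ modulo $d$, and put
$$\mu(\Pi)=\maj\bigl((\rk(1),\nu(1))\cdots(\rk(md),\nu(md))\bigr).$$
Our extension of \eqref{eq:fmaf} is
$$
\fmac_\C\sigma=\fmaj\Der_\C\sigma+\ell\inv T(\sigma)
+\sum_{c\in\C}\bigl(m_c(\sigma)\fmaj c+\ell\,\mu(\Pi_c(\sigma))\bigr).
$$
Since $\mu=0$ when $d=1$, the choice $\C=\{1\}$ gives $\fmaf$. If $\C$ contains all reduced cycles, the first term disappears and $\fmaj$ is only evaluated on single cycles.

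\begin{example}
On the partitions $13|24$, $12|34$, $14|23$ the statistic $\mu$ takes the values $0$, $2$, $4$. Let $\sigma=\bar5\,\bar4\,3\,2\,1\in G_{2,5}$, where $\bar k=\zeta k$, and let $\C=\{1<c\}$ with $c=\bar2\,1$. Then $\fmaj c=1$, $T(\sigma)=c\,c\,1\,c\,c$ and $\Pi_c(\sigma)=14|23$. Hence $\fmac_\C\sigma=2\cdot2+2\cdot1+2\cdot4=14$.
\end{example}

Put $Q=q^\ell$, $[\ell]_q=(1-Q)/(1-q)$, $(q;q)_n=(1-q)\cdots(1-q^n)$ and $e_q(z)=\sum_nz^n/(q;q)_n$. Let $\Lambda_d$ be the set of integer partitions with at most $d$ parts, and define $H_{d,m}(q)$ by
\begin{equation}\label{eq:H}
\sum_{m\ge0}H_{d,m}(q)z^m=\prod_{\lambda\in\Lambda_d}\frac1{1-zq^{|\lambda|}} .
\end{equation}
Suppose that $\delta\in G_{\ell,k}$ has no cycle with reduction in $\C$, and that $\mathbf m=(m_c)_{c\in\C}$ satisfies $n=k+\sum_cm_cd_c$. Let $G(\delta,\mathbf m)$ be the set of $\sigma\in\gln$ with $\Der_\C\sigma=\delta$ and $m_c(\sigma)=m_c$ for all $c\in\C$.

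\begin{theorem}\label{thm1}
For every $\C$, the statistics $\fmac_\C$ and $\fmaj$ are equidistributed on each set $G(\delta,\mathbf m)$, with generating function
\begin{equation}\label{eq:class}
q^{\fmaj\delta}\,\frac{(Q;Q)_n}{(Q;Q)_k}\prod_{c\in\C}q^{m_c\fmaj c}H_{d_c,m_c}(Q).
\end{equation}
Hence they are equidistributed on $\gln$ jointly with $\exc$, $\fix$, $\col$, $\Der_\C$ and the multiset of reductions of all the cycles. Moreover, writing $z_c=z^{d_c}y^{\exc c}q^{\fmaj c}$, we have
\begin{multline}\label{eq:global}
\sum_{n\ge0}\frac{z^n}{(Q;Q)_n}\sum_{\sigma\in\gln}q^{\fmac_\C\sigma}y^{\exc\sigma}\prod_{c\in\C}x_c^{m_c(\sigma)}\\
=\frac{(1-yQ)\,e_Q(z)}{[\ell]_q\,e_Q(yQz)-(yQ+[\ell]_q-1)\,e_Q(z)}
\prod_{c\in\C}\prod_{\lambda\in\Lambda_{d_c}}\frac{1-z_cQ^{|\lambda|}}{1-x_cz_cQ^{|\lambda|}} .
\end{multline}
\end{theorem}

\begin{remark}
The case $\C=\{1\}$, with $y=1$ in \eqref{eq:global}, is \cite[Theorem~1]{fz}. When all cycles in $\C$ have length one, \eqref{eq:global} for $\fmaj$ follows from \cite[Theorem~1.4]{hyatt}, and we shall use that theorem for the first factor. When $\ell=1$, \eqref{eq:class} for $\maj$ can also be obtained by specializing the results of \cite{aegr}. The statistic $\mu$ is modeled on the reading words which Loehr and Warrington~\cite{lw} use for plethysm.
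\end{remark}

We next refine the major index to the descent set. The \emph{kind} of $i\in[n]$ in $\sigma$ is the pair $\kappa(i)=(\varepsilon_{\sigma(i)},\sgn(|\sigma(i)|-i))$. The sequence of kinds gives the positions of each color, of the excedances and of the fixed points. Let $\widehat\sigma$ be the word with $i$-th letter $(\kappa(i),|\sigma(i)|)$. When the signs at $i$ and $i+1$ differ, they are in the same order as $|\sigma(i)|$ and $|\sigma(i+1)|$. Therefore
\begin{equation}\label{eq:hat}
\DES\widehat\sigma=\DES\sigma .
\end{equation}
For a graph $\Gamma$ on $[n]$ put
$$X(\Gamma)=\{g\in S_n: g(i)<g(j)\text{ for every edge }\{i<j\}\}.$$
We call $\Gamma$ a \emph{frame} of $\sigma$ if it is invariant under $|\sigma|$ and every cycle of $\sigma$ is a clique. The frame \emph{has twins} if there are $g\in X(\Gamma)$ and two distinct cycles $\{a_1<\dots<a_d\}$, $\{b_1<\dots<b_d\}$ with the same reduction such that, for all $i$, the pair $\{a_i,b_i\}$ is not an edge and $|g(a_i)-g(b_i)|=1$.

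\begin{theorem}\label{thm2}
Let $\Gamma$ be a frame of $\sigma\in\gln$. If $\Gamma$ has no twins, there is a bijection $\Phi$ of $X(\Gamma)$, a product of $\binom n2$ explicit involutions, such that for every $g\in X(\Gamma)$ the words
$$\widehat{g\sigma g^{-1}}\qquad\text{and}\qquad\widehat\sigma\,\Phi(g)^{-1}$$
have the same descent set and the same sequence of kinds. If $\Gamma$ has twins, then $\DES(g\sigma g^{-1})$ and $\DES(\widehat\sigma g^{-1})$ are not equidistributed on $X(\Gamma)$.
\end{theorem}

\begin{remark}
The theorem and its proof remain valid if the kind is taken to be the color alone. The conclusion then reads
$$\DES(g\sigma g^{-1})=\DES(\sigma\,\Phi(g)^{-1}).$$
Let $\Gamma$ consist of the two cliques $[k]$ and $[n]\setminus[k]$. It has no twins exactly when the two parts of $\sigma$ have no reduced cycle in common. For $\ell=1$ we thus obtain the shuffle theorem of \cite{aegr} through a bijection which preserves $\DES$. Every $\sigma$ also has a much smaller frame without twins, whatever its repetitions: join the elements of each cycle, and the elements of equal rank in cycles with equal reduction.
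\end{remark}

Finally, let $W$ be a finite Coxeter group acting on a Euclidean space $V$, with root system $R$, positive roots $R^+$ and simple roots $\Delta$. For $w\in W$ put $\DES w=\{\alpha\in\Delta:w\alpha\notin R^+\}$. Let $V^w$ be the fixed space of $w$, and let $R_w$ be the set of roots orthogonal to $V^w$. For $B=-B\subset R$ put $B^+=B\cap R^+$ and
$$X(B)=\{g\in W:gB^+\subset R^+\}.$$

\begin{theorem}\label{thm3}
Let $w\in W$, and let $B=-B\subset R$ be stable under $w$.
\begin{itemize}
\item[(a)] Suppose that $X(B)$ contains no coset $gZ$ of a nontrivial subgroup $Z$ of the centralizer of $w$. Then $\DES(gwg^{-1})$ and $\DES(wg^{-1})$ are equidistributed over $g\in X(B)$.
\item[(b)] If $R_w\subset B$, then the condition in \textup{(a)} is also necessary for this equidistribution.
\item[(c)] There is a canonical choice $B=B_w$ for each $w$ such that the elements $gwg^{-1}$, $g\in X(B_w)$, are distinct and the sets which they form partition every conjugacy class. In particular, \textup{(a)} applies to every block of this partition.
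\end{itemize}
\end{theorem}

\begin{remark}
If $w$ lies in a parabolic subgroup $W_J$ and $B$ is the root system of $W_J$, then $R_w\subset B$ and $X(B)$ is the set of minimal coset representatives. So (a) and (b) decide exactly when the shuffle theorem holds for a parabolic subgroup of a finite Coxeter group. The theorem of \cite{aegr} concerns $S_k\times S_{n-k}\subset S_n$. The hypothesis in (b) cannot be dropped, as we show in Section~\ref{sec:b}. Unlike Theorem~\ref{thm2}, part (a) is proved by inclusion--exclusion, and we do not have an analogue of $\Phi$ for general $W$.
\end{remark}

In Section~\ref{sec:1} we deduce Theorem~\ref{thm1} from the first assertion of Theorem~\ref{thm2}, which is proved independently in Section~\ref{sec:2}. Section~\ref{sec:3} contains the proof of Theorem~\ref{thm3}, and ends with the second assertion of Theorem~\ref{thm2}.

\section{Proof of Theorem~\ref{thm1}}\label{sec:1}
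We first recall Stanley's theorem on $P$-partitions \cite[Section~3.15]{ec1}. Let $\Gamma$ be a graph on $[n]$ and $\omega$ a word of $n$ distinct letters. Let $K(\Gamma,\omega)$ be the sum of $q^{s_1+\dots+s_n}$ over all $s\in\N^n$ such that $s_i\ge s_j$ for every edge $\{i<j\}$, with strict inequality when $\omega_i>\omega_j$. Then
\begin{equation}\label{eq:stanley}
\sum_{g\in X(\Gamma)}q^{\maj(\omega g^{-1})}=(q;q)_n\,K(\Gamma,\omega).
\end{equation}
Clearly $K$ is multiplicative over the components of $\Gamma$.

\subsection{Partitions into blocks of equal size}
A partition $\Pi$ of $[md]$ into $m$ blocks of size $d$ defines linear orders $<_1,\dots,<_d$ on its set of blocks, where $<_r$ compares the elements of rank $r$. Call two partitions \emph{similar} if these $d$-tuples of orders are isomorphic. Every $d$-tuple occurs, as one sees by numbering the elements of rank $1$ first, then those of rank $2$, and so on.

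Let $\Gamma_\Pi$ join two elements if they have the same block or the same rank. An isomorphism between finite linear orders is unique, so $g\mapsto g\Pi$ is a bijection from $X(\Gamma_\Pi)$ onto the similarity class of $\Pi$.

\begin{lem}\label{lem:rows}
Let $\eta$ be a word of $d$ distinct letters and $\gamma\in S_d$ a $d$-cycle. For each $\Pi$, let $\omega_\Pi$ be a word of $md$ distinct letters with the following two properties. On each block it is order-isomorphic to $\eta$. On the elements of rank $r$ it orders the blocks as $<_{\gamma(r)}$ does. Then
$$\sum_\Pi K(\Gamma_\Pi,\omega_\Pi)=q^{m\maj\eta}H_{d,m}(q),$$
where $\Pi$ runs over representatives of the similarity classes.
\end{lem}

\begin{proof}
Call $(s_1,\dots,s_d)\in\N^d$ a \emph{row} if it decreases weakly, and strictly at the descents of $\eta$. The left-hand side enumerates, up to isomorphism, the $m$-element sets equipped with orders $<_1,\dots,<_d$ and with a row $s(\beta)$ for each element $\beta$, subject to the conditions imposed by the edges of equal rank. For $\beta\ne\beta'$ these conditions say that
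$$
\beta<_r\beta'\iff s_r(\beta)>s_r(\beta')\ \text{ or }\ \bigl(s_r(\beta)=s_r(\beta')\text{ and }\beta<_{\gamma(r)}\beta'\bigr).
$$
If $s(\beta)\ne s(\beta')$, this means that $<_r$ compares the two rows in decreasing lexicographic order, the coordinates being read in the order $r,\gamma(r),\gamma^2(r),\dots$. If $s(\beta)=s(\beta')$, it means that all $d$ orders agree on $\beta$ and $\beta'$. Hence each multiset of $m$ rows arises from exactly one structure, up to isomorphism.

The rows are the vectors $s^0+\lambda$ with $\lambda\in\Lambda_d$, where $s^0_r$ is the number of descents of $\eta$ which are at least $r$. Since the entries of $s^0$ add up to $\maj\eta$, the result follows from \eqref{eq:H}.
\end{proof}

Take $\eta=12\cdots d$ and $\gamma(r)=r+1$ modulo $d$, and let $\omega_\Pi$ be the word defining $\mu(\Pi)$. For $g\in X(\Gamma_\Pi)$ the words $\omega_{g\Pi}$ and $\omega_\Pi g^{-1}$ are order-isomorphic, because $g$ preserves ranks and is increasing on the elements of each rank. So \eqref{eq:stanley} and Lemma~\ref{lem:rows} give
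\begin{equation}\label{eq:mu}
\sum_{\text{all }\Pi}q^{\mu(\Pi)}=(q;q)_{md}\,H_{d,m}(q).
\end{equation}

\subsection{Proof of \eqref{eq:class}}
As $\sigma$ runs over $G(\delta,\mathbf m)$, the word $T(\sigma)$ and the partitions $\Pi_c(\sigma)$ run independently over all their possible values. By MacMahon's formula,
$$\sum_TQ^{\inv T}=\frac{(Q;Q)_n}{(Q;Q)_k\prod_c(Q;Q)_{m_cd_c}} .$$
Together with \eqref{eq:mu}, this proves \eqref{eq:class} for $\fmac_\C$.

We turn to $\fmaj$. For $\sigma\in G(\delta,\mathbf m)$, let $\Gamma$ be the disjoint union of the complete graph on $A_\infty$ and of the graphs $\Gamma_{\Pi_c(\sigma)}$, placed on the sets $A_c$. This is a frame of $\sigma$. It has no twins, since two cycles with the same reduction lie both in $A_\infty$ or both in the same $A_c$.

The map $g\mapsto g\sigma g^{-1}$ is a bijection from $X(\Gamma)$ onto the set $[\sigma]$ of those $\tau\in G(\delta,\mathbf m)$ for which each $\Pi_c(\tau)$ is similar to $\Pi_c(\sigma)$. Indeed, choosing $g$ amounts to choosing $T(\tau)$ and one element of each $X(\Gamma_{\Pi_c(\sigma)})$. By \eqref{eq:hat}, Theorem~\ref{thm2} and \eqref{eq:stanley},
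$$
\sum_{\tau\in[\sigma]}q^{\maj\tau}=(q;q)_n\,K(\Gamma,\widehat\sigma)
=(q;q)_n\,\frac{q^{\maj\delta}}{(q;q)_k}\prod_{c\in\C}K\bigl(\Gamma_{\Pi_c(\sigma)},\widehat\sigma|_{A_c}\bigr).
$$
Elements of equal rank in $A_c$ have the same kind. Hence the subword $\widehat\sigma|_{A_c}$ satisfies the hypotheses of Lemma~\ref{lem:rows} with $\eta=\widehat c$ and $\gamma=|c|$. Summing over the sets $[\sigma]$, we get
$$
\sum_{\tau\in G(\delta,\mathbf m)}q^{\maj\tau}=q^{\maj\delta}\,\frac{(q;q)_n}{(q;q)_k}\prod_{c\in\C}q^{m_c\maj c}H_{d_c,m_c}(q).
$$
Now replace $q$ by $Q$ and use $\col\tau=\col\delta+\sum_cm_c\col c$. This gives \eqref{eq:class} for $\fmaj$. The other statistics listed in the theorem are constant on $G(\delta,\mathbf m)$.

\subsection{Proof of \eqref{eq:global}}
On $G(\delta,\mathbf m)$ we have $\exc\sigma=\exc\delta+\sum_cm_c\exc c$. By \eqref{eq:class} and \eqref{eq:H}, the left-hand side of \eqref{eq:global} equals
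$$D\prod_{c\in\C}\prod_{\lambda\in\Lambda_{d_c}}\bigl(1-x_cz_cQ^{|\lambda|}\bigr)^{-1},$$
where $D$ is a sum over $\delta$ which does not involve the $x_c$. To find $D$, set all $x_c=1$. By \cite[Theorem~1.4]{hyatt}, with the color $\zeta^j$ given weight $q^j$,
$$
\sum_{n\ge0}\frac{z^n}{(Q;Q)_n}\sum_{\sigma\in\gln}q^{\fmaj\sigma}y^{\exc\sigma}
=\frac{(1-yQ)\,e_Q(z)}{[\ell]_q\,e_Q(yQz)-(yQ+[\ell]_q-1)\,e_Q(z)} .
$$
This determines $D$ and proves \eqref{eq:global}.\qed

\section{Proof of Theorem~\ref{thm2}}\label{sec:2}
In this section $\Gamma$ is a frame of $\sigma$ without twins, and $f=|\sigma|$. We replace $g\in X(\Gamma)$ by the word $u=g^{-1}$. These words form the set $\cL$ of arrangements of $[n]$ in which $i$ precedes $j$ for every edge $\{i<j\}$. For $u,v\in\cL$, let $\Omega(u,v)$ be the word whose $i$-th letter is
$$\bigl(\kappa(u(i)),\ v^{-1}fu(i)\bigr).$$
Since $g$ is increasing on each cycle, the kind of $g(i)$ in $g\sigma g^{-1}$ is $\kappa(i)$. Hence
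\begin{equation}\label{eq:ends}
\Omega(u,u)=\widehat{g\sigma g^{-1}},\qquad\Omega(u,\mathrm{id})=\widehat\sigma g^{-1}.
\end{equation}
We shall sort the second argument of $\Omega$ one step at a time, and repair the descent set after each step by exchanges which run backwards along two cycles. Chains of exchanges of this sort were used by Elizalde~\cite{e11} for descents of cyclic permutations.

\subsection{The bijection $\Phi$}
Let $u^a$ be the subword of $u$ formed by the letters $\ge a$. For $1\le j\le n-a+1$, define $\theta_{a,j}(u)\in\cL$ as follows. If the letter $a$ stands after place $j$ in $u^a$, move it to place $j$. Then put $12\cdots(a-1)$ in front of the resulting word. Note that
\begin{equation}\label{eq:theta}
\theta_{1,n}(u)=u,\qquad\theta_{a,1}(u)=\theta_{a+1,n-a}(u),\qquad\theta_{n,1}(u)=\mathrm{id}.
\end{equation}

For $1\le j\le n-a$ we now define a map $\phi_{a,j}$ on $\cL$. If $a$ is among the first $j$ letters of $u^a$, let $\phi_{a,j}(u)=u$. Otherwise, let $b$ be the $j$-th letter of $u^a$, and put
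$$E_i=\{f^{-i}(a),f^{-i}(b)\}\qquad(i\ge0).$$
Call a pair \emph{movable} if its letters are adjacent in $u$ and have the same kind. Call it \emph{high} if both letters exceed $a$. Let $h\ge0$ be the largest integer such that $E_1,\dots,E_h$ are all movable and high. It exists, because some $E_i$ with $i\ge1$ contains $a$. Then $\phi_{a,j}(u)$ is obtained from $u$ by exchanging the two letters of each of $E_1,\dots,E_h$, and also those of $E_{h+1}$ if this pair is movable.

\begin{lem}\label{lem:inv}
The map $\phi_{a,j}$ is an involution of $\cL$. If $u'=\phi_{a,j}(u)$, then the words $\Omega(u,\theta_{a,j+1}(u))$ and $\Omega(u',\theta_{a,j}(u'))$ have the same descent set and the same sequence of kinds.
\end{lem}

Define $\Phi(g)^{-1}$ by applying to $u=g^{-1}$, in this order, the maps
$$\phi_{1,n-1},\dots,\phi_{1,1},\quad\phi_{2,n-2},\dots,\phi_{2,1},\quad\dots,\quad\phi_{n-1,1}.$$
The first assertion of Theorem~\ref{thm2} follows from Lemma~\ref{lem:inv}, \eqref{eq:ends} and \eqref{eq:theta}.

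\begin{example}
Let $\sigma=31254$, and let $\Gamma$ consist of the cliques $\{1,2,3\}$ and $\{4,5\}$. The letters $1,4$ have one kind and the letters $2,3,5$ another. For $u=41523$ we have $g\sigma g^{-1}=35124$, with descent set $\{2\}$, whereas $\DES(\widehat\sigma u)=\{1,2,3\}$. Only two of the involutions move anything.
\begin{itemize}
\item The map $\phi_{1,1}$ has $b=4$. It exchanges $E_1=\{2,5\}$ and gives $41253$.
\item The map $\phi_{2,1}$ has $b=4$. It exchanges $E_1=\{3,5\}$ and $E_2=\{1,4\}$, and gives $14235$.
\end{itemize}
For $u'=14235$ we find $\DES(\widehat\sigma u')=\{2\}$, as required.
\end{example}

\subsection{Proof of Lemma~\ref{lem:inv}}
If $a$ is among the first $j$ letters of $u^a$, then $\theta_{a,j+1}(u)=\theta_{a,j}(u)$ and there is nothing to prove. Otherwise $b>a$ and $b$ precedes $a$ in $u$, so $E_0$ is not an edge. Hence no $E_i$ is an edge, and $a$ and $b$ lie in different cycles. We need two facts.

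\smallskip
(i) \emph{The pairs $E_0,\dots,E_h$ are disjoint, and so are $E_1,\dots,E_{h+1}$.}
By applying powers of $f$, it suffices to show that $E_i\cap E_0=\emptyset$ for $1\le i\le h$. The pair $E_i$ is high, so it does not contain $a$. Suppose that it contains $b$. Its other letter $a'=f^{-i}(a)$ exceeds $a$ and lies in the cycle of $a$, which is a clique. Thus $b,a,a'$ appear in this order in $u$, and $E_i$ is not movable. This is a contradiction.

\smallskip
(ii) \emph{If $E_{h+1}$ is movable, then $E_{h+1}\ne E_0$.}
Otherwise $E_0,\dots,E_h$ are disjoint movable pairs which match the cycle of $a$ with the cycle of $b$. This matching commutes with $f$ and preserves colors. Matched letters are adjacent, so it also preserves the order of appearance in $u$, which on each cycle is the natural order. The two cycles therefore have the same reduction, and $\Gamma$ has twins, contrary to our assumption.

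\smallskip
By (i), the word $u'$ arises from disjoint exchanges of adjacent letters, and none of these pairs is an edge. So $u'\in\cL$. If $E_{h+1}$ is exchanged, then it is not high. Hence $(u')^{a+1}$ arises from $u^{a+1}$ by exchanging $E_1,\dots,E_h$ only, and its $j$-th letter is still $b$. By (i) and (ii) the pair $E_0$ is not exchanged, so $b$ still precedes $a$ in $u'$. Thus the construction applied to $u'$ uses the same pairs $E_i$. By (i), each of $E_1,\dots,E_{h+1}$ occupies the same two positions in $u'$ as in $u$. It follows that $\phi_{a,j}(u')=u$.

Exchanged letters have equal kinds, so the sequence of kinds is preserved. Put $v=\theta_{a,j+1}(u)$ and $v'=\theta_{a,j}(u')$. Apart from their common prefix $12\cdots(a-1)$, the word $v$ is $u^{a+1}$ with $a$ inserted just after $b$, and $v'$ is $(u')^{a+1}$ with $a$ inserted just before $b$. By (i), each of $E_0,\dots,E_h$ is a pair of adjacent letters of $v$, and
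$$v'=t_0t_1\cdots t_h\,v,$$
where $t_i$ is the transposition of $E_i$. Since $ft_{i+1}=t_if$, we have two cases.
\begin{itemize}
\item If $E_{h+1}$ is movable, then $u'=t_1\cdots t_{h+1}u$ and $v'^{-1}fu'=v^{-1}fu$. So $\Omega(u',v')=\Omega(u,v)$.
\item If $E_{h+1}$ is not movable, then $u'=t_1\cdots t_hu$ and $v'^{-1}fu'=v^{-1}t_hfu$. This word differs from $v^{-1}fu$ by the exchange of two consecutive values, which stand at the positions of $E_{h+1}$ in $u$. These positions are either not adjacent or carry different kinds. So $\DES\Omega(u',v')=\DES\Omega(u,v)$.
\end{itemize}
This proves the lemma.\qed

\section{Proof of Theorem~\ref{thm3}}\label{sec:3}
We use three standard facts \cite[Chapter~1]{hum}. The group $W$ acts simply transitively on the positive systems. Each orbit in $V$ meets a given closed chamber exactly once. The pointwise stabilizer of a subset of $V$ is generated by the reflections it contains. Fix $\rho\in V$ which is positive on $R^+$.

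\subsection{Counting positive systems}
For $p\in V$, let $N(p)$ be the number of positive systems $P\supset B^+$ such that, for all roots $\alpha$,
\begin{equation}\label{eq:rule}
\alpha\in P\iff\langle\alpha,p\rangle>0\ \text{ or }\ \bigl(\langle\alpha,p\rangle=0\text{ and }w\alpha\in P\bigr).
\end{equation}
Define $N'(p)$ in the same way, with $w\alpha\in R^+$ in place of $w\alpha\in P$.

Let $I\subset\Delta$, and let $p_0\in V$ be positive on $I$ and zero on $\Delta\setminus I$. An element of $W$ has its descent set in $I$ if and only if it maps $R^+\cap p_0^\perp$ into $R^+$. To $g\in X(B)$ attach $P=g^{-1}R^+\supset B^+$ and $p=g^{-1}p_0$. This $p$ is the only point of $Wp_0$ which is nonnegative on $P$. Now $\DES(gwg^{-1})\subset I$ means $w(P\cap p^\perp)\subset P$, and $\DES(wg^{-1})\subset I$ means $w(P\cap p^\perp)\subset R^+$. Hence
\begin{equation}\label{eq:counts}
\begin{aligned}
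\#\{g\in X(B):\DES(gwg^{-1})\subset I\}&=\sum_{p\in Wp_0}N(p),\\
\#\{g\in X(B):\DES(wg^{-1})\subset I\}&=\sum_{p\in Wp_0}N'(p).
\end{aligned}
\end{equation}

Call $p$ \emph{admissible} if each $\beta\in B^+$ satisfies either $\langle\beta,p\rangle>0$, or $\langle\beta,p\rangle=0$ and $w\beta\in B^+$. Put
\begin{align*}
R(p)&=\{\alpha\in R:\langle w^k\alpha,p\rangle=0\text{ for all }k\},\\
U(p)&=\{v\in V^w:\langle\beta,v\rangle>0\text{ for all }\beta\in B^+\cap R(p)\}.
\end{align*}
The set $R(p)$ is a $w$-stable root subsystem, and $U(p)$ is convex and open in $V^w$. With $r$ the order of $w$ and $\epsilon>0$ small, we also write
$$p_v=p+\epsilon w^{-1}p+\dots+\epsilon^{r-1}w^{-(r-1)}p+\epsilon^rv .$$
This vector plays the role of the lexicographic order on periodic words in \cite{gr93}.

\begin{lem}\label{lem:N}
If $p$ is not admissible, then $N(p)=N'(p)=0$. If $p$ is admissible, then $N'(p)=1$, the set $U(p)$ is nonempty, and $p_v$ is positive on $B^+$ for $v\in U(p)$. In that case $N(p)$ is the number of chambers of $R(p)$ which meet $U(p)$.
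\end{lem}

\begin{proof}
If $P\supset B^+$, then $P\cap B=B^+$. So either of the two rules forces $p$ to be admissible. Assume now that it is. The rule for $N'(p)$ describes the positive system of $p+\epsilon w^{-1}\rho$, which contains $B^+$. Thus $N'(p)=1$.

Iterating \eqref{eq:rule} shows that a root $\alpha\notin R(p)$ lies in $P$ exactly when the first nonzero term of $(\langle w^k\alpha,p\rangle)_{k\ge0}$ is positive. On $R(p)$, the rule says only that $P\cap R(p)$ is $w$-stable. Conversely, if $v$ defines a $w$-stable positive system of $R(p)$, then $p_v$ defines a positive system of $R$ which extends it and satisfies \eqref{eq:rule}.

By admissibility, the first nonzero term is positive for every $\beta\in B^+\setminus R(p)$. This proves the assertion on $p_v$. It also shows that $N(p)$ counts the $w$-stable positive systems of $R(p)$ containing $B^+\cap R(p)$. A chamber is $w$-stable if and only if it meets $V^w$, as one sees by averaging. This gives the stated value of $N(p)$. Finally, $B^+\cap R(p)$ is $w$-stable by admissibility, so $\sum_{k<r}w^k\rho\in U(p)$.
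\end{proof}

\subsection{Proof of (a)}
By \eqref{eq:counts} and inclusion--exclusion, it suffices to show that $N(p)=1$ for admissible $p$. As $U(p)$ is convex and nonempty, this holds unless some root of $R(p)$ vanishes at a point $v\in U(p)$. Suppose that this happens.

The roots orthogonal to $p_v$ form the nonempty $w$-stable subsystem $R'=R(p)\cap v^\perp$. Its reflection group $W'$ fixes $p_v$ and is normalized by $w$. Choose $g$ such that $gp_v$ is nonnegative on $R^+$. For $z\in W'$ and $\beta\in B^+$ we have $\langle gz\beta,gp_v\rangle=\langle\beta,p_v\rangle>0$, so $gz\beta\in R^+$. Thus $gW'\subset X(B)$, and by hypothesis no element of $W'$ other than $1$ commutes with $w$.

The map $z\mapsto z^{-1}wz$ from $W'$ to $W'w$ is then injective, hence bijective. Some element of $W'w$ stabilizes a positive system of $R'$. Being conjugate to it under $W'$, the element $w$ stabilizes one as well. But then $w$ commutes with the corresponding longest element of $W'$, a contradiction.

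\subsection{Proof of (b)}\label{sec:b}
Assume $R_w\subset B$, and let $p$ be admissible. A root of $R(p)$ which vanishes on all of $U(p)$ vanishes on $V^w$, so it lies in $B$. This is impossible by the definition of $U(p)$. Hence $U(p)$ meets some chamber of $R(p)$, and
\begin{equation}\label{eq:ineq}
N(p)\ge N'(p)\qquad\text{for all }p\in V.
\end{equation}

Now let $gZ\subset X(B)$, where $Z\ne1$ is a subgroup of the centralizer of $w$. The vector $p=\sum_{z\in Z}(gz)^{-1}\rho$ is positive on $B^+$. So it is admissible, and $U(p)=V^w$. The group $Z$ fixes every $w^kp$, so $R(p)\ne\emptyset$. Since $U(p)$ meets a chamber of $R(p)$, it also meets the opposite one, and $N(p)\ge2$. Take for $p_0$ the point of $Wp$ which is nonnegative on $R^+$. By \eqref{eq:ineq}, the two numbers in \eqref{eq:counts} are different.

\begin{example}
Part (b) fails without the hypothesis $R_w\subset B$. Let $w=(1,6)(2,8)(5,10)\in S_{10}$. Let $B$ correspond to the pairs
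$$\{1,2\},\{2,3\},\{3,7\},\{4,5\},\{5,6\},\{6,7\},\{7,8\},\{8,9\},\{9,10\}$$
and their images under $w$. Then $g\in X(B)$ if and only if $g^{-1}$ is a shuffle of $123$ and $456$ followed by $7\,8\,9\,10$. In particular $X(B)$ contains the subgroup generated by $(3,4)$, which centralizes $w$.

If $i,j$ are adjacent in $g^{-1}$ and $g$ inverts the pair $\{w(i),w(j)\}$, then $\{i,j\}$ is $\{3,4\}$ or $\{1,6\}$. So $\DES(gwg^{-1})=\DES(wg^{-1})$ unless $g^{-1}$ begins with $124356$ or $456123$. In the first case the two descent sets are $\{2,5,7,9\}$ and $\{2,3,5,7,9\}$. In the second they are the same sets in the opposite order. The two distributions therefore agree.
\end{example}

\subsection{Proof of (c)}
Let $Z_w$ be the group of elements which commute with $w$ and stabilize $R_w^+$. Let $R'_w$ be the set of roots orthogonal to the fixed space of $Z_w$. Put $B_w=R_w\cup R'_w$. This set is stable under $w$.

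Suppose that $g$ and $gz$ lie in $X(B_w)$ and that $z$ commutes with $w$. Then $zR_w^+\subset g^{-1}R^+\cap R_w=R_w^+$, so $z\in Z_w$. Hence $z$ belongs to the reflection group of $R'_w$. By the same argument $z$ stabilizes the positive system $(R'_w)^+$, so $z=1$. Thus the conjugates $gwg^{-1}$ are distinct, which implies the condition in (a).

Finally, let $w'=gwg^{-1}$ with $g\in X(B_w)$. Then $R_{w'}^+=gR_w^+$, whence $Z_{w'}=gZ_wg^{-1}$ and $B_{w'}^+=gB_w^+$. It follows that $X(B_{w'})=X(B_w)g^{-1}$, so $w$ and $w'$ define the same set of conjugates. This set contains $w$, and (c) is proved.\qed

\subsection{End of the proof of Theorem~\ref{thm2}}
Let $\Gamma$ be a frame of $\sigma$ with twins. Take $W=S_n$, $R^+=\{e_j-e_i:i<j\}$ and $w=f=|\sigma|$, and let $B$ correspond to the edges of $\Gamma$. Then $X(B)=X(\Gamma)$. Since the cycles are cliques, we have $R_w\subset B$, so \eqref{eq:ineq} holds.

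Cut $[n]$ into intervals after each element of a set $I\subset[n-1]$. For $g\in X(\Gamma)$, let $s_i$ be the index of the interval containing $g(i)$. Fix such a sequence $s$, and choose $p\in\mathbb R^n$ whose coordinates are ordered like the pairs $(s_i,\kappa(i))$. An element $g\in X(\Gamma)$ has sequence $s$ and satisfies $\DES(g\sigma g^{-1})\subset I$ if and only if, for all $i\ne j$,
$$g(i)<g(j)\iff(p_i,gf(i))<(p_j,gf(j)).$$
This is \eqref{eq:rule}, so there are $N(p)$ such elements. In the same way, $N'(p)$ elements with sequence $s$ satisfy $\DES(\widehat\sigma g^{-1})\subset I$.

By \eqref{eq:ineq} it remains to find $I$ and $s$ with $N(p)\ge2$. Take $g$, $a_i$ and $b_i$ as in the definition of twins. After exchanging adjacent letters we may assume that $g(b_i)=g(a_i)+1$ for all $i$. Let $I$ be the complement of $\{g(a_1),\dots,g(a_d)\}$. Then $g$ and $g\,(a_1,b_1)\cdots(a_d,b_d)$ lie in $X(\Gamma)$ and have the same sequence $s$, and both are counted by $N(p)$.\qed

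\end{document}
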